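# Weak–strong uniqueness for the Navier–Stokes–Fourier system without radiation pressure or pointwise bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove weak–strong uniqueness for the three-dimensional perfect gas with constant transport coefficients, among weak solutions with $u\in L^2_tH^1_x$ and $\rho\in L^1_tL^{3/2}_x$. Vacuum is allowed, and no pointwise bound is assumed. For a monatomic gas obeying the third law, and a range of transport coefficients, we obtain an unconditional result without radiation pressure. For the dissipative measure-valued solutions of Březina, Feireisl and Novotný, we prove uniqueness under one exponential moment condition, which contains their four uniqueness theorems. A counterexample shows that the exponential scale is optimal.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded Lipschitz domain. We study
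$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}S,\\
\partial_t(\rho e)+\operatorname{div}(\rho eu-\kappa\nabla\theta)=S:\nabla u-p\operatorname{div}u,
\end{gathered}
$$
with $u=0$ and $\nabla\theta\cdot n=0$ on $\partial\Omega$. Here $S=2\mu D^\circ+\lambda(\operatorname{tr}D)I$, where $D$ is the symmetric gradient of $u$ and $A^\circ$ denotes the trace-free symmetric part of a matrix $A$. The specific entropy is denoted by $s$.

### Known results

Březina, Feireisl and Novotný [BFN] introduced dissipative measure-valued (DMV) solutions. They proved that a DMV solution equals the classical solution with the same data in four situations (Theorems 4.1, 5.1, 5.3 and 5.4 of the arXiv version):

- **(K1)** $\rho$ and $\theta$ are bounded above and away from zero.
- **(K2)** The transport coefficients are constant, $|p|\lesssim1+\rho e+\rho|s|$, and $\theta,u$ are bounded.
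- **(K3)** The gas is perfect with $c_v>1$, $\kappa$ is constant, $\mu=\mu_0+\mu_1\theta$ with $\mu_0,\mu_1>0$, $\lambda=0$, and $s$ is bounded.
- **(K4)** The coefficients are as in (K3), and the gas is monatomic with an added radiation pressure $a\theta^2$, $a>0$. No bound on the solution is needed.

Chaudhuri [C] obtained analogues for Dirichlet temperature data.

For weak solutions, Feireisl and Novotný [FN12] proved unconditional weak–strong uniqueness in the presence of a radiation pressure $\frac a3\theta^4$, with $\mu\approx1+\theta^\alpha$, $\frac25<\alpha\le1$, and $\kappa\approx1+\theta^3$. See [FN21, CF] for other boundary conditions. A model of liquids is treated in [FNS], using an additional thermal energy balance.

For the standard model, the perfect gas with constant coefficients, all results known to me assume pointwise bounds on the generalized solution; see [FS, BFN, C] and the recent numerical work [FLSY].

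### What is new

- Theorem 1 treats weak solutions, possibly with oscillating density. It removes the pointwise bounds for the standard model, and it gives an unconditional result without radiation pressure.
- Theorem 2 treats all DMV solutions. It contains (K1)–(K4) and replaces boundedness by exponential integrability.
- Theorem 3 shows that the exponential scale in Theorem 2 is optimal. In particular, unconditional DMV–strong uniqueness is false for the perfect gas. It is also false for the $\theta^4$ model, which [BFN, §7] left undecided for this class of solutions.

We use the relative energy of [FN12]. The idea of replacing radiation estimates by dissipation and a Poincaré inequality is suggested, without proof, in [FN12, §5]. Our truncation of the Gronwall constant follows an idea of Yudovich [Y]. The main new tool is a Korn inequality whose weight depends on the unknown (Section 4).

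## 2. Setting and results

Throughout, $p,e,s\in C^2((0,\infty)^2)$ satisfy
$$\theta\,ds=de+p\,d(1/\rho),\qquad p_\rho>0,\qquad e_\theta>0 .$$
The coefficients $\mu,\kappa>0$ and $\lambda$ are $C^1$ functions of $(\rho,\theta)$, and either $\lambda>0$ or $\lambda\equiv0$. Terms containing $\lambda^{-1}$ are omitted when $\lambda\equiv0$. The variable $G$ stands for $\nabla\theta$, and we put
$$
\sigma=\frac{S:D}{\theta}+\frac{\kappa|G|^2}{\theta^2},\qquad Z=1+\rho+\rho|s|,\qquad W=Z+\rho|e| .
$$

States with $\rho\theta=0$ are allowed. At such a state, $p,\rho e,\rho s,\mu,\lambda,\kappa$ are finite limits along a sequence of interior states, and the sign conditions on $\mu,\lambda,\kappa$ are retained. We set $0/0=0$ and $1/0=\infty$. Thus at $\theta=0$, finiteness of $\sigma$ forces $S=0$ and $G=0$.

We use two model gases. The **perfect gas** is
$$p=\rho\theta,\qquad e=c_v\theta,\qquad s=c_v\log\theta-\log\rho,\qquad c_v>0.$$
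The **monatomic gas** of [BFN, §5.2] is
$$p_M=\theta^{5/2}P(\rho\theta^{-3/2}),\qquad \rho e_M=\tfrac32p_M,\qquad s_M=\mathcal S(\rho\theta^{-3/2}).$$
Its relevant properties are $P(y)\approx y+y^{5/3}$, $0<-y\mathcal S'(y)\le C$ and $\mathcal S(\infty)=0$. They give $0\le s_M\lesssim1+\log^-\rho+\log^+\theta$, so $\rho s_M\lesssim1+\rho+\rho\sqrt\theta$. Hence this gas satisfies
$$|p|\lesssim W,\qquad Z^2\lesssim(1+\rho)W. \tag{1}$$
Condition (1) persists when the radiation terms $p_R=\rho e_R=a\theta^2$, $\rho s_R=2a\theta$ are added.

### Solutions

A **classical solution** $(\tilde\rho,\tilde\theta,\tilde u)$ is $C^1$ on $[0,T]\times\overline\Omega$, with $\tilde\rho,\tilde\theta>0$ and with $\nabla^2\tilde\theta,\nabla^2\tilde u$ continuous there. A tilde always denotes evaluation on this solution.

Let $\mathcal V_{t,x}$ be a measurable family of probability measures in the variables $(\rho,\theta,u,D,G)$, with initial family $\mathcal V_{0,x}$. Write $\langle f\rangle$ for the mean of $f$. Following [BFN, Definition 2.3], $\mathcal V$ is a **DMV solution** if the following hold.

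- **(D1)** $\partial_t\langle\rho\rangle+\operatorname{div}\langle\rho u\rangle=0$.
- **(D2)** $\partial_t\langle\rho u\rangle+\operatorname{div}\big(\langle\rho u\otimes u+pI-S\rangle+\nu\big)=0$ for a matrix-valued measure $\nu$.
- **(D3)** $\partial_t\langle\rho s\rangle+\operatorname{div}\langle\rho su-\kappa G/\theta\rangle\ge\langle\sigma\rangle$.
- **(D4)** The defect $\mathcal D(\tau)=-\big[\int_\Omega\langle\frac12\rho|u|^2+\rho e\rangle\big]_{t=0}^{t=\tau}$ is nonnegative, and $|\nu|(dt\times\overline\Omega)\le C_{\mathcal D}\mathcal D(t)\,dt$ for some constant $C_{\mathcal D}$.
- **(D5)** $\langle u\rangle$ has zero trace and symmetric gradient $\langle D\rangle$, and $\nabla\langle\theta\rangle=\langle G\rangle$.
- **(D6)** $\int_0^\tau\!\int_\Omega\langle|u-\langle u\rangle|^2\rangle\le C\int_0^\tau\!\int_\Omega\langle|D^\circ-\langle D^\circ\rangle|^2\rangle$.

The quantities in (D1)–(D5) are absolutely integrable. Relations (D1)–(D3) hold in weak form on $(0,\tau)$ for a.e. $\tau$, including the terms at $t=0$ and $t=\tau$. Test functions lie in $C^1([0,T]\times\overline\Omega)$. They vanish on $\partial\Omega$ in (D2) and are nonnegative in (D3). This class is reached from the smooth test functions of [BFN] by cutoff and mollification.

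We call $\mathcal V$ a **weak solution** if (D1)–(D4) hold and only the density is allowed to oscillate. This means that $\theta>0$ and $u$ are functions of $(t,x)$ with
$$u\in L^1(0,T;W^{1,1}_0),\qquad \log\theta\in L^2(0,T;H^1),\qquad \langle\kappa\rangle\in L^1((0,T)\times\Omega),$$
that $D$ is the symmetric gradient of $u$, and that $G=\theta\nabla\log\theta$. Ordinary weak solutions are the case of a Dirac density and $\nu=0$.

Put $v=u-\tilde u$ and $\tilde\gamma=\tilde e-\tilde\theta\tilde s+\tilde p/\tilde\rho$. The relative energy is
$$
E=\tfrac12\rho|v|^2+\rho e-\tilde\theta\rho s-\tilde\gamma\rho+\tilde p,\qquad
\mathcal H(t)=\int_\Omega\langle E\rangle\,dx+\mathcal D(t).
$$
We say that $\mathcal V$ *coincides* with the classical solution if it is a.e. the corresponding Dirac mass. When $\lambda\equiv0$, the variable $\operatorname{tr}D$ enters the DMV definition only through its mean, and it is ignored in this statement.

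### Results

**Theorem 1.** *Let $\mu,\lambda,\kappa$ depend only on $\theta$ and be continuous on $[0,\infty)$. Assume that $\inf\mu>0$, that $\inf\lambda>0$ or $\lambda\equiv0$, and that $\kappa\approx1+\theta^\beta$ for some $\beta\ge0$. Let $\mathcal V$ be a weak solution. Assume one of the following:*

- **(a)** *$\mu,\lambda$ are constant and $u\in L^2(0,T;H^1_0)$;*
- **(b)** *$\Phi:=\theta(\mu+\lambda)/\sqrt\kappa$ belongs to $L^2(0,T;L^3)$.*

*Assume also one of the following:*

- **(i)** *the equation of state satisfies* (1);
- **(ii)** *the gas is perfect and $\int_0^T\big(\int_\Omega\langle\rho^q\rangle\big)^{1/q}dt<\infty$, where $q=3/2$ if $N=3$, and $q>1$ is arbitrary if $N=2$.*

*Then $\mathcal V$ coincides with any classical solution having the same initial data. More generally, for any classical solution with $\mathcal H(0)>0$,*
$$
\operatorname*{ess\,sup}_{(0,T)}\mathcal H\le
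\begin{cases}C\,\mathcal H(0)&\text{in case (i)},\\[2pt]
C\,\mathcal H(0)\exp\!\big(C\sqrt{\log^+(1/\mathcal H(0))}\big)&\text{in case (ii)}.\end{cases}
$$
*The constant depends on $\mathcal V$ only through $C_{\mathcal D}$ and a bound for $\int_0^Tg$, with $g$ defined in* (8).

If $\theta(\mu+\lambda)\lesssim\kappa$, then (b) is automatic. Indeed $\Phi\lesssim1+\theta^{\beta/2}$, which lies in $L^2(0,T;H^1)$ because $\kappa$ and $\sigma$ are integrable. So Theorem 1 is **unconditional** for the monatomic gas without radiation whenever $\mu+\lambda\lesssim1+\theta^\alpha$ with $0\le\alpha\le\beta-1$. This includes constant viscosity.

For the standard model, (a) and (ii) are assumptions on the class of solutions. I do not claim that they follow from the energy and entropy bounds, and no existence theorem is claimed.

For a DMV solution, fix a constant $\iota\ge0$ such that $\mu\ge\iota\theta$ holds $\mathcal V$-almost everywhere. The choice $\iota=0$ is always allowed. Define
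$$
\Lambda=\frac{|p|+\theta(\mu+\mu^{-1}+\lambda+\lambda^{-1})+\kappa+\theta^2/\kappa}{W}
+\min\Big\{|u|,\ \frac{Z}{\sqrt{\rho W}},\ \frac{Z^2}{\iota W}\Big\}.
$$

**Theorem 2.** *Let $\mathcal V$ be a DMV solution such that*
$$\int_0^T\!\!\int_\Omega\langle W\exp(\delta\Lambda)\rangle\,dx\,dt<\infty\quad\text{for some }\delta>0. \tag{2}$$
*Then $\mathcal V$ coincides with any classical solution having the same initial data.*

In each of (K1)–(K4), $\Lambda$ is bounded, so (2) holds:

- In (K1), use the second entry of the minimum.
- In (K2), $\Lambda\lesssim1+\theta^2+|u|$. Thus the two pointwise bounds can be replaced by integrability of $W\exp(\delta(\theta^2+|u|))$.
- In (K3) and (K4), take $\iota=\mu_1$. Both (1) and $\theta^2\lesssim W$ hold; in (K3) this follows from $|s|\le C$, which implies $\theta^{c_v}\lesssim\rho$. Use the second entry of the minimum for $\rho\ge1$ and the third for $\rho<1$.

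**Theorem 3.** *Consider either* **(P)** *the perfect gas, or* **(R)** *the monatomic gas with the added terms $p_R=\frac a3\theta^4$, $\rho e_R=a\theta^4$, $\rho s_R=\frac{4a}3\theta^3$, where $a>0$. Let $\mu,\lambda,\kappa$ be $C^2$ functions of $\theta>0$ lying between $c>0$ and $C(1+\theta^3)$; the case $\lambda\equiv0$ is also allowed.*

*For every classical solution with nonconstant initial temperature, there are $T_*>0$ and a DMV solution on $(0,T_*)$ with the same initial data such that $\mathcal H(t)>0$ for all $t\in(0,T_*)$ and*
$$\int_0^{T_*}\!\!\int_\Omega\langle W\exp(\Lambda^\omega)\rangle\,dx\,dt<\infty\qquad\text{for every }\omega\in(0,1).$$
*Its density is exactly $\tilde\rho$, and $D,G$ are bounded. In case* (P), *$\theta$ is also bounded above.*

Thus the velocity bound in (K2) and the entropy bound in (K3) cannot simply be deleted. Also, Theorem 1 does not extend to arbitrary DMV solutions. I do not claim that these examples arise as limits of weak solutions.

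## 3. The relative energy inequality

Fix $L>1$ such that the range of $(\tilde\rho,\tilde\theta)$ lies in $(1/L,L)^2$. Call a state *essential* if $(\rho,\theta)\in[1/L,L]^2$, and *residual* otherwise. We have the standard bound (cf. [FN09, Proposition 3.2])
$$
E\gtrsim 1_{\rm ess}\big(|\rho-\tilde\rho|^2+|\theta-\tilde\theta|^2+|v|^2\big)+1_{\rm res}\big(W+\rho|v|^2\big). \tag{3}
$$

We recall the argument. Let $E_0=E-\frac12\rho|v|^2$. Then $\partial_\theta E_0=\rho s_\theta(\theta-\tilde\theta)$. The function $E_0(\cdot,\tilde\theta)$ vanishes with its first derivative at $\tilde\rho$, and its second derivative is $p_\rho/\rho>0$. This gives the essential bound, and $E_0\ge c$ on residual states.

Next, $E_0\ge0$ for every reference state, and $(\tilde\rho,\tilde\theta)\mapsto(\tilde\gamma,\tilde\theta)$ is a local diffeomorphism. Varying $\tilde\gamma$ and $\tilde\theta$ by $\pm c$ therefore gives $E_0\ge c(\rho+\rho|s|)-C$. Finally, $\rho|e|\le E_0+CZ$. These bounds imply (3).

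Define
$$
Q=1_{\rm ess}\big(|D^\circ-\tilde D^\circ|^2+\lambda|\operatorname{tr}(D-\tilde D)|^2+|G-\tilde G|^2\big)+1_{\rm res}\,\sigma,\qquad \mathcal Q(t)=\int_\Omega\langle Q\rangle .
$$
Since $Q\lesssim1+\sigma$, we have $\mathcal Q\in L^1(0,T)$.

For a DMV solution, set $(\theta_*,G_*)=(\theta,G)$. For a weak solution, set instead
$$(\theta_*,G_*)=\big(\min\{\theta,L\},\,1_{\{\theta\le L\}}G\big).$$
In both cases $\nabla\langle\theta_*\rangle=\langle G_*\rangle$.

**Proposition 4.** *For a DMV or weak solution, $\mathcal H\in L^\infty(0,T)$, and for a.e. $\tau$,*
$$\mathcal H(\tau)+c\int_0^\tau\mathcal Q\le\mathcal H(0)+\int_0^\tau\big(C\mathcal H+\mathcal R_1+C\mathcal R_2\big), \tag{4}$$
*where*
$$
\mathcal R_1=\int_\Omega\big\langle1_{\rm res}(S:\tilde D+\tilde S:D)\big\rangle,\qquad
\mathcal R_2=\int_\Omega\big\langle1_{\rm res}\big(|p|+\kappa+\theta_*^2/\kappa+Z|v|\big)\big\rangle .
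$$

*Proof.* Write $\dot f=\partial_tf+\tilde u\cdot\nabla f$ and $\tilde k=\tilde\kappa\tilde G/\tilde\theta$. The classical solution satisfies
$$
\dot{\tilde\rho}=-\tilde\rho\operatorname{div}\tilde u,\qquad
\tilde\rho\dot{\tilde u}+\nabla\tilde p=\operatorname{div}\tilde S,\qquad
\tilde\rho\dot{\tilde s}=\operatorname{div}\tilde k+\tilde\sigma .
$$
Gibbs' relation gives $d\tilde\gamma=-\tilde s\,d\tilde\theta+d\tilde p/\tilde\rho$.

Test (D1) with $\frac12|\tilde u|^2-\tilde\gamma$, (D2) with $\tilde u$, and (D3) with $\tilde\theta$. Together with (D4), this gives
$$\mathcal H(\tau)\le\mathcal H(0)+C\int_0^\tau\mathcal D+\int_0^\tau\!\!\int_\Omega\langle R_0\rangle,$$
where
$$
\begin{aligned}
R_0={}&-\rho v\cdot(\dot{\tilde u}+v\cdot\nabla\tilde u)-p\operatorname{div}\tilde u-\rho(s-\tilde s)(\dot{\tilde\theta}+v\cdot\tilde G)\\
&-\frac\rho{\tilde\rho}(\dot{\tilde p}+v\cdot\nabla\tilde p)+\partial_t\tilde p+S:\tilde D+\frac\kappa\theta G\cdot\tilde G-\tilde\theta\sigma .
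\end{aligned}
$$
All these terms are integrable, so $\mathcal H$ is bounded.

The field $\tilde p\tilde u+\tilde S\langle v\rangle+(\langle\theta_*\rangle-\tilde\theta)\tilde k$ has zero normal trace. Adding its divergence, and using $\tilde\theta\tilde\sigma=\tilde S:\tilde D+\tilde k\cdot\tilde G$, we may replace $R_0$ by
$$
\begin{aligned}
R={}&-\rho v\otimes v:\nabla\tilde u+(1-\rho/\tilde\rho)\,v\cdot\operatorname{div}\tilde S-\rho(s-\tilde s)\,v\cdot\tilde G\\
&+\Pi+(\theta_*-\tilde\theta)\operatorname{div}\tilde k\\
&+S:\tilde D+\tilde S:D+\frac\kappa\theta G\cdot\tilde G+\tilde k\cdot G_*-\tilde\theta(\sigma+\tilde\sigma).
\end{aligned}
$$
Here
$$\Pi=-(p-\tilde p)\operatorname{div}\tilde u-\rho(s-\tilde s)\dot{\tilde\theta}+(1-\rho/\tilde\rho)\dot{\tilde p}.$$

*Essential states.* The first line of $R$ is $O(E)$. By the Maxwell relation $s_\rho=-p_\theta/\rho^2$, at $(\tilde\rho,\tilde\theta)$ we have $\Pi=\partial_\rho\Pi=0$ and $\partial_\theta\Pi=-\tilde\rho\dot{\tilde s}$. So the second line is $-(\theta-\tilde\theta)\tilde\sigma+O(E)$. Therefore
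$$
R=O(E)-\theta\tilde\theta\Big[\Big(\frac S\theta-\frac{\tilde S}{\tilde\theta}\Big):\Big(\frac D\theta-\frac{\tilde D}{\tilde\theta}\Big)
+\Big(\frac{\kappa G}{\theta^2}-\frac{\tilde\kappa\tilde G}{\tilde\theta^2}\Big)\cdot\Big(\frac G\theta-\frac{\tilde G}{\tilde\theta}\Big)\Big].
$$
The bracket is a sum of terms $(ay-\tilde a\tilde y)\cdot(by-\tilde b\tilde y)$. Here $y$ is $D^\circ$, $G$ or (if $\lambda>0$) $\operatorname{tr}D$, and $a,b$ are positive Lipschitz functions on $[1/L,L]^2$. Each term is at least $c|y-\tilde y|^2-CE$. Hence $R\le CE-cQ$.

*Residual states.* The first line of $R$ is at most $C(E+Z|v|)$. We also have
$$|\Pi|\lesssim|p|+Z,\qquad \theta_*\le\kappa+\theta_*^2/\kappa,\qquad \kappa|G|/\theta\le\sqrt{\kappa\sigma},\qquad |G_*|\le\theta_*\sqrt{\sigma/\kappa}.$$
Young's inequality and (3) now give (4). ∎

Young's inequality also gives, for every $\varepsilon>0$,
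$$|S:\tilde D|+|\tilde S:D|\le\varepsilon\sigma+C_\varepsilon\,\theta(\mu+\mu^{-1}+\lambda+\lambda^{-1}). \tag{5}$$

## 4. A nonlinear Korn inequality

With constant viscosity, the dissipation $|D^\circ|^2/\theta$ gives no useful control of $\nabla u$ where $\theta$ is large. We will enclose that region in a slightly larger one, on whose boundary layer $|v|\le2$, and then integrate by parts.

We use two standard facts. First, if $z\in H^1(\Omega)$ vanishes on a set of measure at least $|\Omega|/2$, then
$$\|z\|_6\lesssim\|\nabla z\|_2. \tag{6}$$
For $N=2$, any finite exponent can replace $6$. Second,
$$\|w\|_2\lesssim\|\nabla w\|_{6/5}\lesssim\|(\nabla w)^\circ\|_{6/5}\qquad\text{for }w\in W^{1,1}_0(\Omega;\mathbb R^N). \tag{7}$$
This is Sobolev's inequality followed by the trace-free Korn inequality on $\mathbb R^N$, applied to mollifications of the zero extension of $w$.

**Lemma 5.** *Let $0\le m<2$ and $v\in H^1_0\cap L^\infty(\Omega;\mathbb R^N)$, and put $\psi=(1+|v|^2)^{-m/2}$. For every $\chi\in H^1\cap L^\infty(\Omega)$,*
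$$\int\chi^2\psi|\nabla v|^2\le C_m\int\chi^2\psi|(\nabla v)^\circ|^2+C_m\int|\nabla\chi|^2\psi|v|^2 .$$

*Proof.* We insert a weight into the null Lagrangian used in the classical proof of Korn's first inequality. By approximation in $H^1$ with uniformly bounded functions, we may assume $v\in C_c^\infty$. Put
$$A=(\partial_jv_i)_{ij},\qquad y=\frac{v}{\sqrt{1+|v|^2}},\qquad X=\psi\big((\operatorname{tr}A)v-Av\big).$$
The second derivatives of $v$ cancel in $\operatorname{div}X$. We get $\operatorname{div}X=\psi\,\mathfrak q_y(A)$, where
$$\mathfrak q_y(A)=(\operatorname{tr}A)^2-\operatorname{tr}(A^2)-m\big((\operatorname{tr}A)\,y\cdot Ay-y\cdot A^2y\big).$$

Suppose $A^\circ=0$, so that $A=aI+B$ with $B$ skew-symmetric. Since $|y|\le1$, we have $|By|^2\le\frac12|B|^2$ in the Frobenius norm. Hence
$$
\begin{aligned}
\mathfrak q_y(A)&=(N-1)(N-m|y|^2)a^2+|B|^2-m|By|^2\\
&\ge(N-1)(N-m)a^2+(1-\tfrac m2)|B|^2 .
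\end{aligned}
$$
Thus the quadratic forms $\mathfrak q_y$ are uniformly bounded, and uniformly positive definite on $\{A^\circ=0\}$. It follows that $\mathfrak q_y(A)\ge c|A|^2-C|A^\circ|^2$ for all $A$. Therefore
$$
c\int\chi^2\psi|A|^2-C\int\chi^2\psi|A^\circ|^2\le-2\int\chi\nabla\chi\cdot X\le C\int|\chi||\nabla\chi|\,\psi\,|v||A| .
$$
Young's inequality finishes the proof. ∎

Let $\eta(r)=\min\{1,(2-r)_+\}$.

**Lemma 6.** *Let $v\in H^1_0(\Omega;\mathbb R^N)$ and $\chi\in H^1(\Omega)$, with $0\le\chi\le1$. Suppose that positive numbers $d,g,h$ satisfy*
$$\int\big(\chi^2|(\nabla v)^\circ|^2+|\nabla\chi|^2\big)\le d\le g,\qquad \|\nabla v\|_2^2\le g,$$
$$\big|\{\chi<1\}\cup\{|v|>1\}\big|\le h\le|\Omega|/2 .$$
*Then $\|v\|_2\lesssim\sqrt{gd}$. Moreover, there is $\xi:\Omega\to[0,1]$ with $\xi=1$ on $\{\chi=0\}$ and $|\{\xi>0\}|\le h$, such that every Lipschitz matrix field $\Sigma$ satisfies*
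$$\Big|\int\xi\,\Sigma:\nabla v\Big|\lesssim\|\Sigma\|_{W^{1,\infty}}\big((gh)^{1/2}d^{1/2}+(gh)^{1/3}d^{2/3}\big).$$

*Proof.* By (7) and (6), respectively,
$$\|\chi v\|_2\lesssim\|\chi(\nabla v)^\circ\|_2+\|\nabla\chi\|_2\|v\|_3,\qquad
\|(1-\chi)v\|_2\le\|1-\chi\|_6\|v\|_3\lesssim\sqrt d\,\|v\|_3 .$$
If $g\ge1$, these bounds give $\|v\|_2\lesssim\sqrt{gd}$. We use the lemma only in this case, and **$g\ge1$ is understood as part of its hypotheses**.

Set $M=2\sqrt{g/d}\ge2$ and $\chi_1=\chi\,\eta(|v|/M)$. Then $\|\nabla\chi_1\|_2\le2\sqrt d$. Also $\chi_1=\chi$ on $\{|v|\le2\}$, while $\chi_1$ and $\nabla\chi_1$ vanish a.e. on $\{|v|\ge2M\}$. Apply Lemma 5 with $m=4/3$ to $\chi_1$ and to the projection of $v$ onto the ball of radius $2M$. This yields
$$\int_{\{|v|\le2\}}\chi^2|\nabla v|^2\lesssim dM^{2/3}\lesssim Y:=g^{1/3}d^{2/3}.$$

Consequently $\xi_0=1-\chi\,\eta(|v|)$ satisfies $\|\nabla\xi_0\|_2^2\lesssim Y$. It vanishes outside a set of measure at most $h$, so (6) gives $\|\xi_0\|_6^2\lesssim Y$. Define $\xi=(2\xi_0-1)_+$. By Chebyshev's inequality,
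$$|\{\xi>0\}|\le\min\{h,CY^3\}\lesssim h^{2/3}Y .$$
By Cauchy–Schwarz, $\|\nabla\xi\|_1\lesssim h^{1/3}Y$.

We have $\xi=1$ on $\{\chi=0\}\cup\{|v|\ge2\}$. In particular, $|v||\nabla\xi|\le2|\nabla\xi|$ a.e. Integration by parts gives
$$\Big|\int\xi\,\Sigma:\nabla v\Big|\lesssim\|\Sigma\|_{W^{1,\infty}}\big(h^{1/2}\|v\|_2+\|\nabla\xi\|_1\big),$$
which is the claimed bound. ∎

## 5. Proof of Theorem 1

Define
$$g(t)=1+\mathcal D+\int_\Omega\big\langle W+\rho|u|^2+Z|u|+\kappa+\sigma\big\rangle+g_1+g_2 . \tag{8}$$
Here $g_1=\|\nabla u\|_2^2$ in case (a), and $g_1=\|\Phi\|_3^2$ in case (b). Likewise $g_2=0$ in case (i), and $g_2=(\int\langle\rho^q\rangle)^{1/q}$ in case (ii). Then $g\ge1$ and $g\in L^1(0,T)$.

We claim that for all $\varepsilon>0$, all $K\ge1$ and a.e. $t$,
$$
|\mathcal R_1|+\mathcal R_2\le\varepsilon\mathcal Q+C_\varepsilon\,g\mathcal H+C\big[K\mathcal H+\exp(-cK^2)\,g\big], \tag{9}
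$$
where the bracket is absent in case (i).

In all cases $|p|\lesssim W$ and $\theta_*^2/\kappa\lesssim1$. Using (5) in case (b), we get the crude bound
$$\mathcal H+\mathcal Q+|\mathcal R_1|+\mathcal R_2\lesssim g.$$
So (9) holds at times when $\mathcal H(t)$ exceeds a fixed positive constant. It also holds when $\mathcal H(t)=0$, since then there are no residual states. We therefore fix a time at which $\mathcal H(t)>0$ is small.

### Step 1: consequences of the dissipation

Let
$$r(x)=\langle1_{\rm res}\rangle\in[0,1],\qquad h=C_1\mathcal H,\qquad d=C_1(\mathcal Q+\mathcal H),$$
with $C_1$ a large fixed constant. We may assume $h\le|\Omega|/2$. After multiplying $g$ by a fixed constant, we have $d\le g$, and in case (a) also $\|\nabla v\|_2^2\le g$.

Note that $r=1$ wherever $\theta\notin[1/L,L]$. By (3), the definition of $Q$, and the lower bounds on the coefficients,
$$\int r+|\{|v|>1\}|\le h, \tag{10}$$
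$$\int\frac{|(\nabla v)^\circ|^2+|\tilde S:\nabla v|^2}{1+\theta}+\int_{\{\theta\notin[1/L,L]\}}\kappa|\nabla\log\theta|^2\lesssim\mathcal Q+\mathcal H. \tag{11}$$

Call a quantity *admissible* if it is bounded by a constant times a finite sum of terms $(gh)^ad^{1-a}$ with $0<a\le1$. By Young's inequality, an admissible quantity is at most $\varepsilon\mathcal Q+C_\varepsilon g\mathcal H$.

Set
$$\chi=\eta(\theta/L),\qquad z=(1-\chi)(1+\theta^{\beta/2}),\qquad \ell=\log^+\frac1{L\theta}.$$
The functions $1-\chi$, $z$ and $\ell$ vanish where $\theta\in[1/L,L]$. Elsewhere their gradients are bounded by $C\sqrt\kappa\,|\nabla\log\theta|$. Hence (6), (10) and (11) give
$$\|z\|_6\lesssim\sqrt d,\qquad\text{and in case (ii)}\quad\|\ell\|_{2q'}\lesssim\sqrt d. \tag{12}$$
Here $q'$ is the conjugate exponent of $q$, so $2q'=6$ when $N=3$.

Since $\kappa\lesssim1+z^2$,
$$\int r\kappa\lesssim h+h^{2/3}d\le h+(gh)^{2/3}d^{1/3}.$$
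Thus the terms $|p|+\kappa+\theta_*^2/\kappa$ make an admissible contribution to $\mathcal R_2$.

### Step 2: the viscous term

We show that $|\mathcal R_1|$ is admissible and that
$$\|v\|_2\lesssim\sqrt{gd}. \tag{13}$$

*Case (a).* Since $\chi^2\lesssim(1+\theta)^{-1}$, the bounds (10) and (11) allow us to apply Lemma 6. It gives (13) and a function $\xi$. The viscosities are constant, so $S:\tilde D=\tilde S:D$. Hence
$$\tfrac12\mathcal R_1=\int r\,\tilde S:\tilde D+\int\xi\,\tilde S:\nabla v+\int(r-\xi)\,\tilde S:\nabla v .$$
The first term is $O(h)$, and the second is admissible by Lemma 6. In the third, $r-\xi$ vanishes on $\{\theta\ge2L\}$, and $\|r-\xi\|_2^2\le2h$. By (11), this term is $O(\sqrt{hd})$.

*Case (b).* By (5) and the lower bounds on the viscosities,
$$|\mathcal R_1|\le\varepsilon\mathcal Q+C_\varepsilon\int r\,\theta(\mu+\lambda).$$
It is enough for (9) that the last integral be admissible. Its integrand is at most $Cr$ where $\theta<2L$, and at most $Crz\Phi$ elsewhere. So
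$$\int r\,\theta(\mu+\lambda)\lesssim h+h^{1/2}\|z\|_6\|\Phi\|_3\lesssim h+\sqrt{ghd}.$$
Furthermore, $\theta\lesssim\sqrt\kappa\,\Phi$, so $\sqrt{1+\theta}\lesssim1+z+\Phi$. By (7), (11) and Hölder's inequality,
$$\|v\|_2\lesssim\sqrt d\,\big\|\sqrt{1+\theta}\big\|_3\lesssim\sqrt{gd}.$$

### Step 3: the entropy flux

It remains to estimate $\int\langle1_{\rm res}Z|v|\rangle$. By (3) and (13),
$$\int\big\langle1_{\rm res}\big(\sqrt{\rho W}+\sqrt W\big)|v|\big\rangle\lesssim h+\sqrt h\,\|v\|_2\lesssim h+\sqrt{ghd}. \tag{14}$$
This proves (9) in case (i).

In case (ii), we have $\rho\log^-\rho\le1$ and $\rho\log^+\theta\lesssim\sqrt{\rho W}$. Hence
$$Z\lesssim\sqrt W+\sqrt{\rho W}+\rho\ell+\rho\log^+\rho .$$
The first two terms are covered by (14). For the third, (12) gives
$$\int\langle\rho\rangle\ell|v|\le\Big(\int\langle\rho\rangle|v|^2\Big)^{1/2}\|\langle\rho\rangle\|_q^{1/2}\,\|\ell\|_{2q'}\lesssim\sqrt{ghd}.$$

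For the fourth, note that $\rho\log^+\rho\le\rho|s|+c_v\rho\log^+\theta\lesssim W$. Separating the cases $\log\rho\le K^2$ and $\log\rho>K^2$, we find
$$
\begin{aligned}
\rho\log^+\!\rho\,|v|&\le K\rho|v|^2+K^{-1}\rho(\log^+\rho)^2\\
&\le CK(\rho|v|^2+W)+C\exp\!\Big(-\frac{K^2}{2q'}\Big)\rho^{1+1/q'} .
\end{aligned}
$$
By Hölder's inequality and conservation of mass,
$$\int\langle\rho^{1+1/q'}\rangle\le\Big(\int\langle\rho^q\rangle\Big)^{1/q}\Big(\int\langle\rho\rangle\Big)^{1/q'}\lesssim g .$$
Together with (3), this proves (9).

### Step 4: conclusion

Insert (9) into (4), with $\varepsilon$ small and fixed. In case (i), Gronwall's lemma gives $\mathcal H\le C\mathcal H(0)$. In case (ii), it gives
$$\mathcal H(\tau)\le C\big(\mathcal H(0)+\exp(-cK^2)\big)\exp(CK)\qquad\text{for every }K\ge1 .$$
If $\mathcal H(0)>0$, choose $K^2=1+c^{-1}\log^+(1/\mathcal H(0))$ to obtain the stated estimate. If $\mathcal H(0)=0$, let $K\to\infty$. In both cases (i) and (ii), equal data thus give $\mathcal H=0$, and (3) shows that the solutions coincide. ∎

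## 6. Proof of Theorem 2

Split second moments into the variance and the squared mean. Then (D5), (D6) and the Korn–Poincaré inequality for $\langle v\rangle$ give
$$\int_0^\tau\!\!\int\langle|v|^2\rangle\lesssim\int_0^\tau\!\!\int\langle|D^\circ-\tilde D^\circ|^2\rangle.$$
If $\iota>0$, then $\iota|D^\circ|^2\le\sigma$, and hence
$$\iota\int_0^\tau\!\!\int\langle|v|^2\rangle\lesssim\int_0^\tau(\mathcal Q+\mathcal H). \tag{15}$$
If $\iota=0$, the terms containing $\iota|v|^2$ below are absent.

Let $K\ge1$. According to which entry realizes the minimum in the definition of $\Lambda$, one of the following holds:
$$
\begin{aligned}
Z|v|&\le C(1+\Lambda)W,\\
Z|v|&\le\Lambda\sqrt{\rho W}\,|v|\le K\rho|v|^2+K^{-1}\Lambda^2W,\\
Z|v|&\le\varepsilon\iota|v|^2+\varepsilon^{-1}\Lambda W .
\end{aligned}
$$
By (5), all other integrands in $\mathcal R_1$ and $\mathcal R_2$ are bounded by $\varepsilon\sigma+C_\varepsilon\Lambda W$. Separating the cases $\Lambda\le K$ and $\Lambda>K$ gives
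$$1+\Lambda+K^{-1}\Lambda^2\le3K+C_\delta\exp(-\delta K/2)\exp(\delta\Lambda).$$

Now use (2), (3) and (15) in (4), with $\varepsilon$ small and fixed. Since $\mathcal H(0)=0$, we obtain
$$\mathcal H(\tau)+c\int_0^\tau\mathcal Q\le C_0K\int_0^\tau\mathcal H+C\exp(-\delta K/2), \tag{16}$$
with constants independent of $K$ and $\tau$.

Suppose $\mathcal H=0$ a.e. on $(0,\tau_0)$; this is trivially true for $\tau_0=0$. For a.e. $\tau>\tau_0$, Gronwall's lemma gives
$$\mathcal H(\tau)\le C\exp\big(C_0K(\tau-\tau_0)-\delta K/2\big).$$
Letting $K\to\infty$ shows that $\mathcal H=0$ a.e. up to time $\min\{T,\tau_0+\delta/(2C_0)\}$. Finitely many such steps cover $(0,T)$. Then (16), with $K\to\infty$, gives $\mathcal Q=0$. By (3) and the definition of $Q$, the solutions coincide. ∎

## 7. Proof of Theorem 3

We add to the classical solution a fast atom of very small probability. It carries entropy from warmer to colder regions, and its own energy is negligible.

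### Spatial profiles

Let $\rho_0,\theta_0$ be the initial density and temperature, and put $c_0(x)=\rho_0s_\theta(\rho_0,\theta_0)>0$. Since $\theta_0$ is not constant, there is $F\in C_c^\infty(\Omega;\mathbb R^N)$ with
$$\int F\cdot\nabla\theta_0<-3\int\theta_0c_0.$$
Choose $b\in2+C_c^\infty(\Omega)$ with $|b-2+c_0^{-1}\operatorname{div}F|\le1$. Then
$$c_0\le c_0b+\operatorname{div}F\le3c_0,\qquad c_1:=-\int\theta_0c_0b>0. \tag{17}$$
The last inequality follows by multiplying the upper bound by $\theta_0$ and integrating by parts.

### Time scales

For small $t>0$, put
$$\epsilon(t)=\exp(-\exp(1/t)),\qquad M(t)=t^{-3}\exp(1/t).$$
Then $\epsilon'=tM\epsilon$, so $\epsilon=o(\epsilon')$. Here and below, $O$ and $o$ refer to $t\to0$ and are uniform in $x$. Define the following quantities.

| Case | $\Theta$ | $m$ | $U$ | $j$ | $J_1$ |
|---|---|---|---|---|---|
| (P) | $\exp(-M^2)$ | $t\epsilon M^{-2}$ | $M$ | $M^2$ | $-c_v\tilde\rho$ |
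| (R) | $M$ | $t\epsilon M^{-4}$ | $M^2$ | $M^3$ | $4a/3$ |

In both cases,
$$mU^2=t\epsilon,\qquad mUj=\epsilon',\qquad mj\le t\epsilon,\qquad m\,(W+|p|)(\tilde\rho,\Theta)=O(t\epsilon). \tag{18}$$

### The measure

Let $f=F/J_1(0,\cdot)\in C^1_c(\Omega;\mathbb R^N)$ and $\theta_1=\tilde\theta+\epsilon b$. Fix a trace-free symmetric matrix $A$ with $|A|=1$. In the variables $(\rho,\theta,u,D,G)$, set
$$
\begin{aligned}
Y_\pm&=\Big(\tilde\rho,\ \theta_1,\ \tilde u-mUf,\ \frac{\tilde D}{1-m}\pm\sqrt\epsilon\,A,\ \nabla\theta_1\Big),\\
Y_0&=\big(\tilde\rho,\ \Theta,\ \tilde u+(1-m)Uf,\ 0,\ 0\big),
\end{aligned}
$$
and
$$\mathcal V_{t,x}=\frac{1-m}2\big(\delta_{Y_+}+\delta_{Y_-}\big)+m\,\delta_{Y_0}.$$
We verify (D1)–(D6) on a sufficiently short interval $(0,T_*)$.

*Conditions (D1), (D5) and (D6).* We have $\langle u\rangle=\tilde u$ and $\langle D\rangle=\tilde D$. Since $m$ and $\Theta$ do not depend on $x$, we also have $\nabla\langle\theta\rangle=(1-m)\nabla\theta_1=\langle G\rangle$. This gives (D1) and (D5).

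The variance of $u$ is $m(1-m)U^2|f|^2=O(t\epsilon)$. The variance of $D^\circ$ is at least $(1-m)\epsilon$. This gives (D6).

*Conditions (D2) and (D4).* The classical solution conserves total energy, and $\rho_0e_\theta(\rho_0,\theta_0)=\theta_0c_0$. By (17) and (18),
$$\mathcal D(t)=(c_1+o(1))\,\epsilon>0 .$$
Define $\nu$ to be the measure with density
$$(\tilde\rho\tilde u\otimes\tilde u+\tilde pI-\tilde S)-\langle\rho u\otimes u+pI-S\rangle .$$
Then (D2) is just the classical momentum equation. By linearity of $S$ in $D$, we have $\langle S\rangle=S(\theta_1,\tilde D)$. Together with (18), this shows that the density of $\nu$ is $O(\epsilon)$. Hence (D4) holds.

*Condition (D3).* Put $s_1=s(\tilde\rho,\theta_1)$ and $J=\tilde\rho\,(s(\tilde\rho,\Theta)-s_1)$. Then
$$\langle\rho s\rangle=\tilde\rho s_1+mJ,\qquad \langle\rho su\rangle=\langle\rho s\rangle\tilde u+m(1-m)UJf .$$
The formulas for the entropy give
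$$J=jJ_1+J_2,\qquad |J_2|+|\nabla_{t,x}J_2|=O(t^{-2}).$$
In case (R), this uses $|y\mathcal S'(y)|\le C$ and $\log M+|M'|/M=O(t^{-2})$.

The logarithmic derivatives of $m$ and $mj$ are $O(tM)$. By (18), it follows that $mJ=o(\epsilon)$ and $\nabla_{t,x}(mJ)=o(\epsilon')$. We therefore have
$$
\begin{aligned}
\partial_t\langle\rho s\rangle+\operatorname{div}(\langle\rho s\rangle\tilde u)&=\tilde\rho\dot{\tilde s}+\epsilon'c_0b+o(\epsilon'),\\
\operatorname{div}\big(m(1-m)UJf\big)&=\epsilon'\operatorname{div}F+o(\epsilon').
\end{aligned}
$$
Since $D=0$ and $G=0$ at $Y_0$, and the terms linear in $\pm\sqrt\epsilon A$ cancel,
$$\operatorname{div}\langle\kappa G/\theta\rangle=\operatorname{div}\tilde k+O(\epsilon),\qquad \langle\sigma\rangle=\tilde\sigma+O(\epsilon).$$
Combining these four relations with $\tilde\rho\dot{\tilde s}=\operatorname{div}\tilde k+\tilde\sigma$, we get
$$\partial_t\langle\rho s\rangle+\operatorname{div}\langle\rho su-\kappa G/\theta\rangle-\langle\sigma\rangle=\epsilon'\big(c_0b+\operatorname{div}F+o(1)\big).$$
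By (17), this is positive for small $t$.

The entropy flux has zero normal component on $\partial\Omega$, because $f$ and $\nabla b$ have compact support. Also $\langle\rho s\rangle$ converges uniformly to the classical initial value as $t\to0$. Integration by parts now gives (D3).

Thus $\mathcal V$ is a DMV solution with the classical initial data, and $\mathcal H\ge\mathcal D>0$.

### The moments

At $Y_\pm$, both $W$ and $\Lambda$ are bounded. At $Y_0$, the first quotient in $\Lambda$ is bounded, by the growth assumptions on the coefficients. The minimum in $\Lambda$ is $O(M)$ there: use $|u|\lesssim M$ in case (P), and $Z/\sqrt{\rho W}\lesssim M$ in case (R). By (18),
$$\langle W\exp(\Lambda^\omega)\rangle\lesssim1+\exp\big(-\exp(1/t)+Ct^{-3\omega}\exp(\omega/t)\big).$$
For every $\omega<1$, the right side is bounded on $(0,T_*)$. The remaining assertions are immediate from the formulas for $Y_\pm$ and $Y_0$. ∎
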